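\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Magnetic Axis Coordinates by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burby, Duignan and Meiss gave a normal form for an integrable magnetic field near a nondegenerate magnetic axis. Their proof uses Moser's path method, an embedding in a symplectic four-manifold, and Eliasson's theorem. We give a short proof that needs none of these: after one average over the toroidal angle and one linear equation in the plane, the coordinates are given by a formula. The argument covers elliptic and hyperbolic axes, and $C^\infty$ and analytic fields. It also shows that the original statement needs a correction in one case, that of a $C^\infty$ field near a direct hyperbolic axis. There the statement holds if and only if certain fluxes vanish, and we exhibit an equilibrium for which they do not. The same method gives Hamada and Boozer coordinates near every nondegenerate axis.
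\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}

The field lines in an ideal plasma confinement device lie on the level sets of a function $p$. For a magnetohydrostatic (MHS) equilibrium, $p$ is the pressure and
\begin{equation}\label{eq:MHS}
  J\times B=\nabla p,\qquad \nabla\cdot B=\nabla\cdot J=0,
\end{equation}
with $J=\nabla\times B$. Following \cite{BDM}, a non-vanishing field $B$ is called \emph{integrable} if \eqref{eq:MHS} holds for some $J$, which need not be the current. Near a regular toroidal level of $p$ the field lines can be straightened, for example by the coordinates of Hamada \cite{Hamada} or Boozer \cite{Boozer}. These constructions stop at a \emph{magnetic axis}, a closed field line on which $\nabla p$ vanishes.

Burby, Duignan and Meiss \cite[Thms.~2.1 and 4.3]{BDM} stated an exact normal form near a nondegenerate axis. They treat $C^\infty$ elliptic axes with action integrals and Moser's path method. For the other cases they embed the field in an integrable Hamiltonian system with two degrees of freedom and invoke Eliasson's theorem \cite{Eliasson}. The four-dimensional result is itself substantial. For hyperbolic orbits, Colin de Verdi\`ere and V\~u Ng\d{o}c \cite{CVN} obtain a normal form by constructing a periodic Hamiltonian, applying Weinstein's equivariant theorem, and then applying the isochore Morse lemma \cite{CV} with parameters. Miranda and Zung \cite{MZ} treat general nondegenerate orbits.

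The goal of this paper is a direct proof in three dimensions. In coordinates where $p$ is quadratic, the flux form of $B$ differs from a symmetric one by a single term $dq\wedge du$, where $q$ is the quadratic form and $u$ is a function. A shift along the level curves of $q$ removes that term. We do not assume the isochore Morse lemma; it is the special case in which nothing depends on the toroidal angle.

Two of the ingredients are known. The planar equation in Lemma~\ref{lem:plane} is the one behind the isochore Morse lemma \cite{CV} (see also \cite{GS}), and our solution of it uses the classical treatment of flat remainders that goes back to Sternberg \cite{Sternberg}. A variable time shift along a Hamiltonian flow was used in place of Moser's method, for area forms in the plane, by Kudryavtseva and Martynchuk \cite{KM}. We prove both facts below. What we add is that, after averaging, one such shift normalizes the whole three-dimensional field.

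One case of the theorem in \cite{BDM} cannot be proved as stated, because it is false. Near a direct hyperbolic axis a level set of $p$ has two components, and for a $C^\infty$ field their poloidal fluxes can differ by a flat function. Flat functions of this kind are familiar for Hamiltonian systems \cite{CVN,MZ}. They are the reason that the $C^\infty$ hyperbolic theorem in \cite{MZ} normalizes the foliation, whereas the version quoted in \cite[\S4.2]{BDM} normalizes the integrals. We prove the original statement in every other case, and in this case we prove a corrected normal form and determine exactly when the original one holds.

\section{Summary of the Main Results}\label{sec:Summary}

Let $M$ be a three-manifold with volume form $\Omega$, and let $B$ be a non-vanishing, divergence-free vector field. Its \emph{flux form} $\beta=\iota_B\Omega$ is closed and nowhere zero. We assume that $p$ is invariant under $B$, that is,
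\[
  \beta\wedge dp=0 .
\]
This follows from \eqref{eq:MHS}, which reads $\iota_J\beta=-dp$. The data are either all $C^\infty$ or all real-analytic, and every function and map that we assert to exist is of the same class as the data.

An axis $\gamma$ is \emph{nondegenerate} if the Hessian of $p$ normal to $\gamma$ is nonsingular. It is \emph{elliptic} ($\epsilon=1$) if this Hessian is definite and \emph{hyperbolic} ($\epsilon=-1$) otherwise. In the hyperbolic case the level set of $p$ through $\gamma$ consists locally of two separatrices crossing along $\gamma$. The axis is \emph{direct} if they are annuli, and \emph{reflection hyperbolic} if they are M\"obius bands.

Let $D\subset\R^2$ be a small disk about the origin, with points $z=(x,y)$, and let $\phi\in\T=\R/2\pi\mathbb{Z}$. An \emph{axis chart} is a map $\Phi$ from $D\times\T$ onto a tubular neighborhood $\U$ of $\gamma$ that takes $\{0\}\times\T$ onto $\gamma$. We require $\Phi$ to be a diffeomorphism, except in the reflection hyperbolic case, where it is a double cover with deck transformation
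\[
  \delta(z,\phi)=(-z,\phi+\pi).
\]
We omit $\Phi^*$ from the notation, and set $\psi=\tfrac12(x^2+\epsilon y^2)$. When $\epsilon=-1$, a function $f$ is a \emph{split} function of $\psi$ if
\[
  f=f_\pm(\psi)\quad\text{on the half-planes}\quad \pm(x-y)\ge0,
\]
where $f_+$ and $f_-$ are $C^\infty$ and have the same Taylor series at $0$. Such an $f$ is $C^\infty$.

\begin{thm}[Normal form]\label{thm:main}
Every nondegenerate magnetic axis $\gamma$ has a $C^\infty$ (resp.\ analytic) axis chart in which
\begin{equation}\label{eq:NF}
  p=P(\psi),\qquad \beta=dy\wedge dx-d\Psi\wedge d\phi .
\end{equation}
If $\gamma$ is elliptic, or $\gamma$ is reflection hyperbolic, or the data are analytic, then $\Psi=\Psi(\psi)$ is a $C^\infty$ (resp.\ analytic) function of $\psi$. In the remaining case, that of $C^\infty$ data and a direct hyperbolic axis, $\Psi$ is a split function of $\psi$.
\end{thm}

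With $\Psi=\Psi(\psi)$, \eqref{eq:NF} is the normal form of \cite{BDM}; in vector notation, $B=\nabla y\times\nabla x-\Psi'(\psi)\nabla\psi\times\nabla\phi$. The field $J$, the compactness of $M$ and the properness of $p$, all assumed there, are not needed.

The splitting in the remaining case is unavoidable. Call $\gamma$ \emph{balanced} if $B$ has zero flux through every annulus, sufficiently near $\gamma$, whose two boundary curves lie on a common level $p=c\neq p(\gamma)$.

\begin{thm}[Flux obstruction]\label{thm:obstruction}
\leavevmode
\begin{enumerate}
\item A direct hyperbolic axis has a chart satisfying \eqref{eq:NF} with a single function $\Psi(\psi)$ if and only if it is balanced.
\item There is a non-vanishing $C^\infty$ MHS equilibrium on the flat three-torus with a direct hyperbolic axis that is not balanced.
\end{enumerate}
\end{thm}

Hamada and Boozer coordinates normalize a second two-form along with $\beta$. In \cite{BDM} they are constructed in the $C^\infty$ elliptic case, and a hyperbolic version is conjectured.

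\begin{thm}[Near-axis Hamada and Boozer coordinates]\label{thm:HB}
Let $B$ be integrable and let $\gamma$ be a nondegenerate axis. Let $j=\iota_J\Omega$ (Hamada) or, if $B$ is an MHS equilibrium, let $j=B^\flat\wedge dp$ (Boozer). There is a $C^\infty$ (resp.\ analytic) axis chart in which $p=P(\psi)$ and
\begin{align*}
  \beta&=F'(\psi)\,dy\wedge dx-dG\wedge d\phi,\\
  j&=K'(\psi)\,dy\wedge dx-dL\wedge d\phi .
\end{align*}
Here $G$ and $L$ are functions of $\psi$, possibly split in the $C^\infty$ direct hyperbolic case.
\end{thm}

Besides calculus, the proofs use three standard facts. Every formal power series is the Taylor series of a $C^\infty$ function (Borel's lemma). An even $C^\infty$ function of $x$ is a $C^\infty$ function of $x^2$ \cite{Whitney}. An analytic manifold embeds analytically in a Euclidean space, and so has an analytic Riemannian metric \cite{Grauert}.

\section{The Flux Form Near a Magnetic Axis}\label{sec:FluxForm}

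We shrink $D$ whenever necessary. In intermediate coordinates we write $q$ for $\tfrac12(x^2+\epsilon y^2)$, keeping $\psi$ for the final ones. All changes of coordinates are justified by the inverse function theorem in the following form: a map that restricts to a diffeomorphism of the circle $\{0\}\times\T$, and has invertible derivative along it, is a diffeomorphism near that circle. Such a map turns an axis chart into another one, provided that in the reflection case it commutes with $\delta$.

\subsection{Morse coordinates}

We begin with the Morse--Bott lemma for a circle, which has a short explicit proof.

\begin{lemma}\label{lem:Morse}
There is an axis chart in which $p=p(\gamma)\pm q$.
\end{lemma}

\begin{proof}
Fix a metric of the same class as the data. The normal bundle of $\gamma$ is oriented by $\beta$, so parallel transport around $\gamma$ changes an orthonormal normal frame by a rotation. Undoing this rotation at a constant rate gives a periodic frame, and the exponential map then gives tubular coordinates $(z,\phi)$. By Taylor's formula, $p-p(\gamma)=\tfrac12 z^TH(z,\phi)z$, where $H$ is symmetric and $H(0,\phi)$ is the normal Hessian.

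If $\gamma$ is elliptic, replace $z$ by $(\pm H)^{1/2}z$. If $\gamma$ is hyperbolic, $H$ has simple eigenvalues $\lambda_1>0>\lambda_2$. A positively oriented orthonormal eigenframe $(e_1,e_2)$ is then determined up to a common sign, and locally it is as regular as $H$. Replace $z$ by
\[
  \bigl(\sqrt{\lambda_1}\;e_1\cdot z,\ \sqrt{-\lambda_2}\;e_2\cdot z\bigr).
\]
After one circuit of $\gamma$ the frame returns to itself or to its negative. Since the separatrices are now $x=\pm y$, these are the direct and reflection cases respectively. In the latter, pass to the double cover and halve the angle; the deck transformation becomes $\delta$.
\end{proof}

\subsection{The linear flow}

Set
\[
  \omega=dy\wedge dx,\qquad V=\epsilon y\,\partial_x-x\,\partial_y ,
\]
so that $\iota_V\omega=-dq$. The flow $R_t$ of $V$ is a circular or hyperbolic rotation, and it preserves $q$ and $\omega$. For any function $u(z,\phi)$,
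\begin{equation}\label{eq:dqdu}
  dq\wedge du=(Vu)\,\omega+(\partial_\phi u)\,dq\wedge d\phi .
\end{equation}

\begin{lemma}\label{lem:plane}
Let $g$ be a function defined near $0\in\R^2$. Near $0$:
\begin{enumerate}
\item There are functions $h$ and $w$ such that $g=h(q)+Vw$.
\item Suppose $Vg=0$. If $\epsilon=1$, or $g$ is analytic, or $g$ is even, then $g$ is a function of $q$. Otherwise it is a split function of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon=1$. If $Vg=0$, then $g$ is invariant under rotations, and $g(x,0)$ is even and hence a function of $x^2$. This gives (2). For (1), put $w=\frac1{2\pi}\int_0^{2\pi}t\,g\circ R_t\,dt$. Integration by parts shows that $g-Vw=\frac1{2\pi}\int_0^{2\pi}g\circ R_t\,dt$, and (2) applies to this average.

Let $\epsilon=-1$. In the coordinates $a=(x-y)/\sqrt2$, $b=(x+y)/\sqrt2$ we have $q=ab$ and $R_t(a,b)=(e^ta,e^{-t}b)$. A point of a small square $|a|,|b|\le r$ with $\pm a>0$ flows inside the square to $(\pm r,\pm q/r)$. So if $Vg=0$, then $g=g_\pm(q)$ for $\pm a\ge0$, where $g_\pm(t)=g(\pm r,\pm t/r)$. Since $g(a,r)$ is $C^\infty$ at $a=0$, the functions $g_\pm$ have the same Taylor series. They coincide if $g$ is analytic or even, which proves (2).

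If $g$ has Taylor series $\sum g_{kl}a^kb^l$, then (1) is solved formally by
\[
  h(t)=\sum_k g_{kk}t^k,\qquad w=\sum_{k\ne l}\frac{g_{kl}}{k-l}\,a^kb^l .
\]
For analytic $g$ these series converge and we are done. For $C^\infty$ data, Borel's lemma gives functions $h,w$ with these Taylor series. This reduces (1) to solving $Vw=f$ with $f$ flat at $0$, and we may cut off $f$ to have compact support.

Choose a $C^\infty$ function $\chi$ on $\R^2\setminus\{0\}$, homogeneous of degree zero, equal to $0$ near $\{a=0\}$ and to $1$ near $\{b=0\}$. Its derivatives grow only like powers of $1/|z|$. Hence $f_1=\chi f$ and $f_2=(1-\chi)f$ are $C^\infty$, and are flat along $\{a=0\}$ and $\{b=0\}$ respectively. Put
\[
  w=\int_{-\infty}^0 f_1(e^ta,e^{-t}b)\,dt-\int_0^\infty f_2(e^ta,e^{-t}b)\,dt .
\]
For every $N$, each derivative of $f_1$ is $O(|a|^N)$ and each derivative of $f_2$ is $O(|b|^N)$, uniformly on $\R^2$. So for bounded $(a,b)$ the $k$th derivatives of both integrands are $O(e^{(k-N)|t|})$. Thus $w$ is $C^\infty$. Since $V$ acts on the integrands as $d/dt$, we get $Vw=f_1+f_2=f$.
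\end{proof}

\subsection{Averaging over the toroidal angle}

A bar denotes the mean over $\phi\in\T$.

\begin{lemma}\label{lem:average}
Let $\mu$ be a closed two-form on $D\times\T$ with $\mu\wedge dq=0$. Then $\mu=\rho\,\omega-\sigma\,dq\wedge d\phi$ for some functions $\rho,\sigma$ with $V\bar\sigma=0$, and there are functions $h$ and $u(z,\phi)$ such that
\begin{equation}\label{eq:rhosigma}
  \rho=h(q)+Vu,\qquad \sigma=\bar\sigma-\partial_\phi u .
\end{equation}
Equivalently, by \eqref{eq:dqdu},
\begin{equation}\label{eq:decomp}
  \mu=h(q)\,\omega-\bar\sigma\,dq\wedge d\phi+dq\wedge du .
\end{equation}
If $\mu$ is $\delta$-invariant, then $\bar\sigma$ is even and $u$ can be chosen $\delta$-invariant.
\end{lemma}

\begin{proof}
Write $\mu=\rho\,\omega+(\mu_1dx+\mu_2dy)\wedge d\phi$. The condition $\mu\wedge dq=0$ says $\epsilon y\mu_1=x\mu_2$. So $\mu_1$ vanishes on $\{x=0\}$, and we can write $\mu_1=-\sigma x$; then $\mu_2=-\sigma\epsilon y$. This is the asserted form of $\mu$. The condition $d\mu=0$ now reads
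\[
  \partial_\phi\rho+V\sigma=0,
\]
and its mean is $V\bar\sigma=0$.

Let $v$ be the unique function with $\partial_\phi v=\bar\sigma-\sigma$ and $\bar v=0$. Then $\partial_\phi(\rho-Vv)=0$, so $\rho-Vv$ equals its mean $\bar\rho$. Lemma~\ref{lem:plane}(1) gives $\bar\rho=h(q)+Vw$, and $u=v+w$ satisfies \eqref{eq:rhosigma}.

If $\mu$ is $\delta$-invariant, so are $\rho$, $\sigma$ and $v$. Then $\bar\rho$ and $\bar\sigma$ are even, and $w$ may be replaced by its even part.
\end{proof}

\section{Normal Form Coordinates}\label{sec:NormalForm}

\subsection{The construction: a shift and a rescaling}

We need the effect on $\omega$ of two maps. The first is the \emph{shift} $z\mapsto R_\tau z$, where $\tau=\tau(z,\phi)$ is any function. It preserves $q$, and its differential is $R_\tau(dz+V\,d\tau)$. Since $R_t$ preserves $\omega$, the shift pulls $\omega$ back to
\begin{equation}\label{eq:shift}
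  \omega+d\tau\wedge\iota_V\omega=\omega+dq\wedge d\tau .
\end{equation}
The second is the \emph{rescaling} $z\mapsto k(q)z$. It multiplies both $q$ and $\alpha_0=\tfrac12(y\,dx-x\,dy)$ by $k^2$. Since $d\alpha_0=\omega$ and $dq\wedge\alpha_0=q\,\omega$, it pulls $\omega$ back to
\begin{equation}\label{eq:scale}
  d(k^2\alpha_0)=\frac{d(k^2q)}{dq}\,\omega .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the chart of Lemma~\ref{lem:Morse} and apply Lemma~\ref{lem:average} to $\beta$. On the axis $\beta=h(0)\,\omega$, so $h(0)\ne0$. By reversing the sign of $y$ at the outset if necessary, we may assume $h(0)>0$. Let $Q(t)=\int_0^th$. Then $Q(t)/t$ is positive near $0$ and as regular as $h$. Define
\begin{equation}\label{eq:formula}
  \boxed{\;(X,Y)=\sqrt{\frac{Q(q)}{q}}\;R_{u/h(q)}\,(x,y).\;}
\end{equation}
Along the axis the derivative of \eqref{eq:formula} in $z$ is the invertible matrix $\sqrt{h(0)}\,R_{u/h(0)}$. In the reflection case $u$ is $\delta$-invariant, so the change of coordinates commutes with $\delta$. Hence $(X,Y,\phi)$ defines an axis chart.

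In this chart $\psi=\tfrac12(X^2+\epsilon Y^2)=Q(q)$, so $p=p(\gamma)\pm Q^{-1}(\psi)$. By \eqref{eq:scale} and \eqref{eq:shift},
\[
  dY\wedge dX=h(q)\Bigl(\omega+dq\wedge d\frac{u}{h(q)}\Bigr)=h(q)\,\omega+dq\wedge du .
\]
Therefore \eqref{eq:decomp} becomes
\[
  \beta=dY\wedge dX-\bar\sigma\,dq\wedge d\phi .
\]
Recall that $V\bar\sigma=0$, and that $\bar\sigma$ is even in the reflection case. By Lemma~\ref{lem:plane}(2), $\bar\sigma$ is a function of $q$ in the elliptic, reflection hyperbolic and analytic cases. Then $\bar\sigma\,dq=d\Psi(\psi)$, where $\Psi(Q(t))=\int_0^t\bar\sigma(q)\,dq$. In the remaining case $\bar\sigma$ is split. As $X-Y$ has the sign of $x-y$, the same integral on each half-plane defines a split function $\Psi$.
\end{proof}

\subsection{The direct hyperbolic case: a flux obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
(1) Consider any chart satisfying \eqref{eq:NF} with $\Psi=\Psi_\pm(\psi)$. Nondegeneracy gives $P'(0)\ne0$, so near $\gamma$ the levels of $p$ are those of $\psi$. For $t\neq0$ the level $\psi=t$ consists of two cylinders $C_\pm(t)$, on which $\pm(x-y)>0$. Each is the product of an arc with $\T$, so $\alpha_0$ is exact on it. Now $\beta=d(\alpha_0-\Psi\,d\phi)$, and the integral of this primitive over a loop in $C_\pm(t)$ of degree $n$ in $\phi$ is $-2\pi n\Psi_\pm(t)$.

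By Stokes' theorem, the flux through an annulus with boundary on $\psi=t$ is zero if both boundary curves lie on one cylinder, and is
\[
  \pm2\pi n\,\bigl(\Psi_+(t)-\Psi_-(t)\bigr)
\]
otherwise. The annuli $[-z,z]\times\T$ realize the second alternative with $n=1$, for every small $t\neq0$. Thus $\gamma$ is balanced if and only if $\Psi_+=\Psi_-$ near $0$. Applied to a chart with a single $\Psi$, this proves necessity. Applied to the chart of Theorem~\ref{thm:main}, it proves sufficiency.

(2) On $\T^3$ with the flat metric, let $A=\sin x_1\sin x_2$. Let $f=e^{-1/A}$ where $(x_1,x_2)\in(0,\pi)^2$, and $f=0$ elsewhere. Then $f$ is $C^\infty$ and $df\wedge dA=0$. Set
\[
  p=A+f,\qquad I=\sqrt{2(A^2-p+2)},\qquad B=(-\partial_2A,\ \partial_1A,\ I).
\]
Since $p<2$, the function $I$ is positive and $C^\infty$, so $B$ is non-vanishing. It is also divergence-free, with $J=\nabla\times B=(\partial_2I,-\partial_1I,-2A)$. Using $dI\wedge dA=0$ we find
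\[
  J\times B=2A\nabla A-I\nabla I=\nabla p .
\]
Moreover $\nabla p\ne0$ almost everywhere. The circle $\gamma=\{x_1=x_2=0\}$ is a direct hyperbolic axis, because $p=x_1x_2+O(|(x_1,x_2)|^4)$.

For small $s>0$ define a small $s'>0$ by $\sin^2s'=\sin^2s+e^{-1/\sin^2s}$. Then $p$ takes the same nonzero value on both boundary circles of the annulus $\{(t,t):-s'\le t\le s\}\times\T$. Since $\beta=I\,dx_1\wedge dx_2-dA\wedge dx_3$, the flux through this annulus is $\pm2\pi e^{-1/\sin^2s}\ne0$. These annuli shrink to $\gamma$ as $s\to0$, so $\gamma$ is not balanced.
\end{proof}

This example is an integrable field on a compact manifold, so it satisfies all the hypotheses of \cite[Thm.~4.3]{BDM}.

\section{Applications: Hamada and Boozer Coordinates}\label{sec:Applications}

A shift in $z$ removed the term $dq\wedge du$ from one two-form. Shifting $\phi$ as well removes it from two forms at once. As in \cite{BDM}, the Hamada and Boozer cases reduce to a single argument.

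\begin{proof}[Proof of Theorem~\ref{thm:HB}]
In both cases $j$ is closed and $j\wedge dp=0$; for the Boozer form, $dj=\iota_J\Omega\wedge dp=0$. Also $\iota_Bj=dp$ in the Hamada case and $\iota_Bj=|B|^2dp$ in the Boozer case. So in the chart of Lemma~\ref{lem:Morse}, $\iota_Bj=m\,dq$ with $m$ nowhere zero.

Apply Lemma~\ref{lem:average} to $\beta$ and to $j$, marking the functions for $j$ with a subscript $1$. If $\Omega=\nu\,\omega\wedge d\phi$, then $\nu B=\rho\,\partial_\phi+\sigma V$. Contracting with $j$ gives
\[
  \Delta:=\rho\sigma_1-\sigma\rho_1=\nu m\ne0 .
\]
Let $\Delta_0=h(q)\bar\sigma_1-\bar\sigma h_1(q)$. On the axis $V=0$, so $\rho=h(0)$ and $\rho_1=h_1(0)$ there. Hence $\Delta_0$ equals $\bar\Delta$ on the axis, and so it is nonzero and has the sign of $\Delta$. Near the axis we can therefore solve the linear system
\[
  h(q)\,\tau-\bar\sigma s=u,\qquad h_1(q)\,\tau-\bar\sigma_1s=u_1
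\]
for functions $\tau$ and $s$. In particular $s=(h_1u-hu_1)/\Delta_0$.

Define $\Theta(z,\phi)=(R_\tau z,\ \phi+s)$. By \eqref{eq:rhosigma}, on the axis
\[
  1+\partial_\phi s=1+\frac{h_1(\bar\sigma-\sigma)-h(\bar\sigma_1-\sigma_1)}{\Delta_0}=\frac{\Delta}{\Delta_0}>0 .
\]
Thus $\Theta$ restricts to a diffeomorphism of the axis. Along the axis its derivative is block triangular, with invertible blocks $R_\tau$ and $1+\partial_\phi s$. In the reflection case $\tau$ and $s$ are $\delta$-invariant, so $\Theta$ commutes with $\delta$. Hence $\Theta$ defines a new axis chart.

The map $\Theta$ preserves $q$ and $\bar\sigma$, and $dq\wedge d\bar\sigma=0$. So \eqref{eq:shift} and \eqref{eq:decomp} give
\[
  \Theta^*\bigl(h(q)\,\omega-\bar\sigma\,dq\wedge d\phi\bigr)
  =h(q)\,\omega-\bar\sigma\,dq\wedge d\phi+dq\wedge d\bigl(h(q)\tau-\bar\sigma s\bigr)=\beta ,
\]
and likewise for $j$. The theorem follows from Lemma~\ref{lem:plane}(2), with $\psi=q$, $F'=h$, $K'=h_1$, $dG=\bar\sigma\,dq$ and $dL=\bar\sigma_1\,dq$.
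\end{proof}

\begin{remark}
In the Hamada chart $m=\pm1$, and $\Delta$ is independent of $\phi$, so $\nu=\pm\Delta$ is too. Translation in $\phi$ thus preserves $\Omega$, $B$, $J$ and $p$, and it commutes with $\delta$. Every nondegenerate axis of an integrable field, balanced or not, therefore has a neighborhood with a volume-preserving circle symmetry.
\end{remark}

\section{Discussion}

The type of the axis and the regularity of the field enter the proof of Theorem~\ref{thm:main} only through the elementary Lemmas~\ref{lem:Morse} and~\ref{lem:plane}. The average \eqref{eq:decomp} and the formula \eqref{eq:formula} are the same in all cases. No small divisors appear, because the only flows we integrate along are those of $V$ and $\partial_\phi$, never that of $B$.

The obstruction in Theorem~\ref{thm:obstruction} is flat at the axis, so no near-axis power series can detect it. It is absent for reflection hyperbolic axes because one circuit of the axis exchanges the two opposite sectors. At a direct axis nothing forces the fluxes in those sectors to agree beyond their Taylor series, and the example shows that MHS force balance does not force it either.

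\end{document}
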